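# A short proof of the double-box formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** The generating function of double-box configurations is $M(q)^2M_{a,b,c}(q)$. The known proofs use either motivic Hall algebras or double-dimer condensation. We give an elementary, self-contained proof using one sign-reversing involution and the Vandermonde determinant.

## 1. Introduction

### The theorem

A *box* is a point of $\mathbb Z^3$. Boxes are ordered coordinatewise, and two boxes are *adjacent* if they differ by a unit vector. Fix $a,b,c\in\mathbb N=\{0,1,2,\dots\}$ and put
$$O_1=(0,b,c)+\mathbb N^3,\qquad O_2=(a,0,c)+\mathbb N^3,\qquad O_3=(a,b,0)+\mathbb N^3 .$$
Any two of these octants meet in $O=(a,b,c)+\mathbb N^3$. We call $W_i=O_i\setminus O$ the $i$-th *wall*.

Following [BY], consider triples $(\eta_1,\eta_2,\eta_3)$ such that

- $\eta_i$ is a plane partition in $O_i$, that is, a finite down-set of $O_i$, and
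- no box of $O$ lies in exactly one $\eta_i$.

Two triples are equivalent if they have the same multiset of boxes. An equivalence class $\eta$ is a *double-box configuration*.

A box has type I, II or III if it lies in one, two or three of the $\eta_i$. The weight $|\eta|$ counts boxes of types I and II once and boxes of type III twice. A type II box is *moveable* if the index $i$ for which $\eta_i$ omits it is not the same in all representatives of $\eta$. Let $m(\eta)$ be the number of connected components of the set of moveable boxes, and set
$$Z_{a,b,c}=\sum_\eta 2^{m(\eta)}q^{|\eta|}.$$

**Theorem 1.** *For all $a,b,c\ge0$, we have $Z_{a,b,c}=M(q)^2M_{a,b,c}(q)$, where*
$$M(q)=\prod_{n\ge1}\frac1{(1-q^n)^n},\qquad 
M_{a,b,c}(q)=\prod_{i=1}^a\prod_{j=1}^b\prod_{k=1}^c\frac{1-q^{i+j+k-1}}{1-q^{i+j+k-2}}
=\prod_{i=1}^a\prod_{j=1}^b\frac{1-q^{c+i+j-1}}{1-q^{i+j-1}}.$$

### Previous proofs

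The configurations and the formula are due to Gholampour, Kool and Young [GKY]. They identified $Z_{a,b,c}$ with the generating function of Euler characteristics of Quot schemes of a rank 2 reflexive sheaf on $\mathbb C^3$. I know of two proofs.

1. Gholampour and Kool [GK1] prove a general formula for such Quot schemes, later extended to all ranks in [GK2]. They use the Serre correspondence and a rank 2 version of a motivic Hall algebra calculation of Stoppa and Thomas. Torus localization then gives Theorem 1.
2. Benko and Young [BY] outline a double-dimer proof, of the kind announced in [GKY]. They map double-box configurations to tripartite double-dimer configurations on the infinite hexagonal lattice. They then show that both sides satisfy the same quadratic recurrence, using Kuo's condensation [Ku] and Jenne's double-dimer condensation [J]. The latter builds on work of Kenyon and Wilson [KW].

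### What is new

The new contribution is the proof. We rewrite $Z_{a,b,c}$ as a count, without multiplicities, of pairs satisfying one connectivity condition. We then compute directly the *proportion* of all pairs that satisfy the condition (Theorem 3). The factor $M(q)^2$ comes from the trivial case in which one parameter is zero.

The proof needs no geometry, no condensation and no theorem about dimers. It uses only the following standard facts:

- MacMahon's theorem that $M(q)$ counts plane partitions [S, §7.20];
- the Vandermonde determinant and Laplace expansion;
- a simple polygonal arc across a rectangle cuts it into two parts.

Several ingredients have well-known ancestors. The colourings in Lemma 2 are a discrete form of the $\mathbb P^1$-labels of [GKY]. Lemma 4 is the principal specialization of a Schur function [S, §7.21], proved by the usual induction (compare [CLP]). The level lines in Section 3 are double-dimer paths, and the pairs that survive our involution have a tripartite pairing, as in [KW, BY]. Exchanging two configurations along such a path is a standard device [Ku, L]. All of these ingredients are proved below in the form we need.

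## 2. From triples to pairs

By a *pair* $(F,F')$ we mean a cofinite up-set $F$ of $O_1\cup O_2$ together with a cofinite up-set $F'$ of $O_3$. Its weight is
$$|(O_1\cup O_2)\setminus F|+|O_3\setminus F'|.$$
The pair is *separated* if no connected component of $F\setminus F'$ meets both $W_1$ and $W_2$.

**Lemma 2.** *$Z_{a,b,c}$ is the generating function of separated pairs.*

*Proof.* Describe a triple by the up-sets $F_i=O_i\setminus\eta_i$. The condition on triples says that no box lies in exactly two of the $F_i$. So the class $\eta$ determines, and is determined by, the up-sets
$$A=F_1\cup F_2\cup F_3,\qquad B=F_1\cap F_2\cap F_3 .$$

Colour each box of $A\setminus B$ by the unique $i$ for which $F_i$ contains it. Adjacent boxes get the same colour, because the $F_i$ are up-sets, and boxes in $W_i$ get colour $i$. Conversely, any colouring of $A\setminus B$ with these two properties gives a representative of $\eta$, since $B\cup\{\text{boxes of colour }i\}$ is then a cofinite up-set of $O_i$.

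Thus a component of $A\setminus B$ that meets a wall has a forced colour. The other components, which we call *free*, can be coloured arbitrarily. They are therefore exactly the components of moveable boxes. Hence $2^{m(\eta)}$ counts the representatives of $\eta$ in which no free component has colour 2.

Send such a representative to the separated pair $(F,F')=(F_1\cup F_2,\,F_3)$. This preserves weight: a box of type III contributes 2 to the weight of the pair, and a box of type I or II contributes 1.

To invert the map, take a separated pair and put $A=F\cup F'$ and $B=F\cap F'$. Since $F$ and $F'$ are up-sets, no box of $F\setminus F'$ is adjacent to a box of $F'\setminus F$. Give colour 3 to $F'\setminus F$, colour 2 to the components of $F\setminus F'$ that meet $W_2$, and colour 1 to the rest. This is a valid colouring because the pair is separated, and it gives the unique preimage. ∎

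Let $U_{a,b}$ be the generating function of *all* pairs. It does not depend on $c$, because changing $c$ only translates $O_1\cup O_2$.

**Theorem 3.** $\displaystyle Z_{a,b,c}=U_{a,b}\prod_{i=1}^a\prod_{j=1}^b\bigl(1-q^{c+i+j-1}\bigr).$

*Proof that Theorem 3 implies Theorem 1.* If the first parameter is zero, then $O_1\cup O_2$ is an octant and every pair is separated, so $Z=M(q)^2$. The definition of $Z_{a,b,c}$ is symmetric in $a,b,c$, so also $Z_{a,b,0}=M(q)^2$. Dividing Theorem 3 by its case $c=0$ gives $Z_{a,b,c}/M(q)^2=M_{a,b,c}(q)$. ∎

If $ab=0$, then $W_1$ or $W_2$ is empty and Theorem 3 is trivial. From now on $a,b\ge1$. Section 3 computes the proportion in a finite model, and Section 4 checks that the model approximates pairs.

## 3. A finite model

Fix $N>a+b+c$. All intervals below are intervals of integers. Call the points of $\Omega=[0,2N]\times[0,3N]$ *sites*. The edges from $p$ to $p+(1,0)$, $p+(0,1)$ and $p+(1,1)$ triangulate this rectangle.

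A *height function* is a map $h:\Omega\to\mathbb Z$ with
$$h(0,v)=h(u,0)=0,\qquad h(u,3N)=u,$$
that increases by 0 or 1 along every edge. The last condition is equivalent to
$$h(u,v)\ \le\ h(u+1,v),\ h(u,v+1)\ \le\ h(u+1,v+1)\ \le\ h(u,v)+1. \tag{1}$$

*Step $v$* is the boundary edge from $(2N,v)$ to $(2N,v+1)$. The *profile* of $h$ is the set of steps along which $h$ increases. It is a $2N$-element subset of $[0,3N)$, and it determines $h$ on the whole boundary. Put
$$|h|=\sum_{p\in\Omega}h(p),\qquad \xi_s=q^{3N-s},\qquad \Delta(S)=\prod_{s<t\text{ in }S}(\xi_t-\xi_s).$$

**Lemma 4.** *The sum of $q^{|h|}$ over the height functions with profile $S$ is $\kappa\,\Delta(S)\prod_{s\in S}\xi_s$, where $\kappa\neq0$ does not depend on $S$.*

*Proof.* Let $S_u=\{v:h(u,v+1)>h(u,v)\}$. Then $|S_u|=u$ and $q^{|h|}=\prod_u\prod_{s\in S_u}\xi_s$. Write $S_u=\{s_1<\dots<s_u\}$ and $S_{u-1}=\{t_1<\dots<t_{u-1}\}$. Condition (1) says exactly that $s_i\le t_i<s_{i+1}$ for all $i$.

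We claim that, for fixed $S_u$, the total weight of all chains $S_1,\dots,S_u$ is a nonzero constant times $\det(\xi_{s_i}^k)_{1\le i,k\le u}$. This is clear for $u=1$. For the inductive step, multilinearity and geometric summation give
$$\sum_{s_i\le t_i<s_{i+1}}\det\bigl(\xi_{t_i}^k\bigr)_{1\le i,k<u}
=\det\left(\frac{\xi_{s_{i+1}}^k-\xi_{s_i}^k}{q^{-k}-1}\right)_{1\le i,k<u}
=\frac{\det\bigl(\xi_{s_i}^{k-1}\bigr)_{1\le i,k\le u}}{\prod_{k=1}^{u-1}(q^{-k}-1)} .$$
Multiplying by $\prod_i\xi_{s_i}$ proves the claim. For $u=2N$, the Vandermonde formula gives the lemma. ∎

### The involution

Take three disjoint blocks of steps,
$$L=[N,\,N+a+c),\qquad J=[2N-b,\,2N+a),\qquad R=[3N-b-c,\,3N),$$
and let $D=[0,N)\cup[2N+a,\,3N-b-c)$. For an $a$-element subset $I\subset J$, write $\bar I=J\setminus I$. Let $\mathcal H_I$ be the set of all $(h,h')$, where
$$h\text{ has profile }D\cup I\cup R,\qquad h'\text{ has profile }D\cup L\cup\bar I .$$
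Let $I_0=[2N-b,\,2N+a-b)$ consist of the first $a$ elements of $J$, and put
$$\varepsilon(I)=(-1)^{\sum I-\sum I_0},\qquad P_I=\sum_{(h,h')\in\mathcal H_I}q^{|h|+|h'|}.$$

For $(h,h')\in\mathcal H_I$, set $d=h'-h$. It changes by at most 1 along each edge, so in each triangle it is nonconstant on either no edges or exactly two. In the second case, join the midpoints of those two edges. The resulting segments form disjoint simple curves, the *level lines*. All edges crossed by one level line carry the same two values of $d$, and the larger value is always on the same side of the line.

On the boundary, $d$ rises along the steps in $L\cup\bar I$, falls along the steps in $I\cup R$, and is constant along all other edges. So the level lines that are not closed match the rises with the falls.

A *cap* is a level line joining two consecutive steps $j,j+1\in J$.

**Lemma 5.** *The sum of $q^{|h|+|h'|}$ over the elements of $\mathcal H_{I_0}$ with no cap equals $\sum_I\varepsilon(I)P_I$.*

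*Proof.* Suppose $(h,h')\in\mathcal H_I$ has a cap, and take the one with $j$ smallest. Let $K$ be the set of sites on the same side of it as $(2N,j+1)$. This is the only boundary site in $K$. Along every edge entering $K$, the function $d$ changes by the same amount $\sigma=\pm1$. Make the replacement
$$(h,h')\longmapsto(h+\sigma 1_K,\ h'-\sigma 1_K).$$

This exchanges the increments of $h$ and $h'$ along the edges crossed by the cap, and changes no other increment. The result therefore lies in $\mathcal H_{I\triangle\{j,j+1\}}$, and it has the same sum $h+h'$ and the same level lines. Exactly one of $j,j+1$ lies in $I$, so the sign $\varepsilon$ changes. Repeating the operation undoes it. Hence all terms with a cap cancel.

It remains to show that an element with no cap has $I=I_0$. No level line of such an element joins two steps of $J$, since an innermost one would be a cap. If $I\ne I_0$, there is a rise $j\in\bar I$ followed by a fall $j+1\in I$. The line from $j$ must then end in $R$, and the line from $j+1$ must end in $L$. These two lines would cross, which is impossible. ∎

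### The alternating sum

**Lemma 6.** *As $N\to\infty$, in the sense of formal Laurent series in $q$,*
$$\sum_I\varepsilon(I)\frac{P_I}{P_{I_0}}\ \longrightarrow\ \prod_{i=1}^a\prod_{j=1}^b\bigl(1-q^{c+i+j-1}\bigr).$$

*Proof.* Each element of $J$ lies in exactly one of the two profiles, and $D$ lies in both. So Lemma 4 gives, with $C$ independent of $I$,
$$P_I=C\,\Delta(I)\Delta(\bar I)\prod_{i\in I,\ s\in R}\xi_s\,(1-q^{s-i})\prod_{j\in\bar I,\ s\in L}\xi_j\,(1-q^{j-s}).$$
All the exponents $s-i$ and $j-s$ exceed $N-a-b-c$. Since $|L|=a+c$, it follows that
$$\frac{P_I}{P_{I_0}}=\frac{V_I}{V_{I_0}}\bigl(1+O(q^{N-a-b-c})\bigr),\qquad\text{where}\quad V_I=\Delta(I)\Delta(\bar I)\prod_{j\in\bar I}\xi_j^{\,a+c}.$$

The $V_I$ are homogeneous of the same degree. So we may replace the $\xi_j$ for $j\in J$, in order, by $1,\rho,\dots,\rho^{a+b-1}$, where $\rho=q^{-1}$. This removes the dependence on $N$.

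Let $E=[0,a)\cup[a+c,\,a+b+c)$ and $\delta_m=\prod_{0\le i<j<m}(\rho^j-\rho^i)$. Laplace expansion along the first $a$ columns, followed by the Vandermonde formula in the variables $\rho^e$, gives
$$\sum_I\varepsilon(I)V_I=\det\bigl(\rho^{je}\bigr)_{0\le j<a+b,\ e\in E}
=\delta_a\delta_b\,\rho^{(a+c)\binom b2}\prod_{i=0}^{a-1}\prod_{j=0}^{b-1}\bigl(\rho^{a+c+j}-\rho^i\bigr).$$
Directly from the definition,
$$V_{I_0}=\delta_a\cdot\rho^{a\binom b2}\delta_b\cdot\rho^{(a+c)\left(ab+\binom b2\right)}
=\delta_a\delta_b\,\rho^{(a+c)\binom b2}\prod_{i=0}^{a-1}\prod_{j=0}^{b-1}\rho^{a+c+j}.$$
The quotient is $\prod_{i=0}^{a-1}\prod_{j=0}^{b-1}(1-q^{c+(a-i)+j})$, which is the stated product. ∎

## 4. Pairs as height functions

We now view boxes along the direction $\mathbf 1=(1,1,1)$, as in the usual picture of a plane partition. Every box can be written uniquely as
$$\beta(p,t)=(N-u,\ N-v,\ c)+t\mathbf 1,\qquad p=(u,v)\in\mathbb Z^2,\ t\in\mathbb Z,$$
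and we say that it lies *over* $p$. Its three upper neighbours are
$$\beta(p-(1,0),t),\qquad\beta(p-(0,1),t),\qquad\beta(p+(1,1),t+1). \tag{2}$$

The region $T=\{(x,y,z):x,y<N,\ z\ge c\}$ consists of the boxes $\beta(p,t)$ with $0\le t<\min(u,v)$. By (2), the down-sets of $T$ are exactly the sets $\{\beta(p,t):0\le t<h(p)\}$, where $h:\mathbb N^2\to\mathbb Z$ satisfies (1) and vanishes on the axes. For an up-set $X$ of $\mathbb Z^3$, let $h_X$ be the function corresponding to $T\setminus X$.

Let $h_0$ and $h_0'$ be the functions of $O_1\cup O_2$ and $O_3+c\mathbf 1$. Explicitly,
$$\begin{aligned}
h_0&=\min\bigl(u,\ v,\ \max(0,\,u-N,\,v-N+b),\ \max(0,\,u-N+a,\,v-N)\bigr),\\
h_0'&=\min\bigl(u,\ v,\ \max(0,\,u-N+a+c,\,v-N+b+c)\bigr).
\end{aligned}\tag{3}$$
Their restrictions to $\Omega$ are height functions. Setting $u=2N$ shows that their profiles are
$$[0,N)\cup I_0\cup[2N+a,\,3N)\qquad\text{and}\qquad[0,\,N+a+c)\cup[2N+a-b,\,3N-b-c).$$
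Thus $(h_0,h_0')\in\mathcal H_{I_0}$. Define the weight of $(h,h')\in\mathcal H_{I_0}$ to be $|h|+|h'|-|h_0|-|h_0'|$.

**Lemma 7.** *Fix $k$. For all large $N$, the map*
$$(F,F')\longmapsto(h,h')=(h_F,\ h_{F'+c\mathbf 1})\big|_\Omega$$
*is a weight-preserving bijection from the pairs of weight at most $k$ to the elements of $\mathcal H_{I_0}$ of weight at most $k$. A pair is separated if and only if its image has no cap.*

*Proof.* **The bijection.** Let $X_0$ be $O_1\cup O_2$ or $O_3+c\mathbf 1$, and let $g=h_{X_0}$. If an up-set $X\subset X_0$ omits at most $k$ boxes, these lie within distance $k$ of the minimal boxes of $X_0$. For large $N$ they therefore lie in $T$ and over interior sites of $\Omega$. Hence $h_X|_\Omega$ determines $X$, has the same profile as $g$, and satisfies $|h_X|-|g|=|X_0\setminus X|$.

Conversely, let $h$ be any height function with the same profile as $g$. By (1),
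$$h(p)\ge\max\bigl(0,\ h(p+(1,1))-1\bigr),$$
and by (3), $g$ satisfies this with equality. Induction along diagonals, starting from the boundary, gives $h\ge g$.

Extend $h$ by $g$ outside $\Omega$. The extension satisfies (1), so it defines a down-set $Y\supset T\setminus X_0$ of $T$. Since $Y$ is also a down-set of $\{z\ge c\}\supset X_0$, the set $X=X_0\setminus Y$ is an up-set. It omits $|h|-|g|$ boxes of $X_0$, and $h_X=h$. This proves the first assertion.

For the second, put $v_0=2N+a-b$ and $p_\pm=(2N,\,v_0\pm1)$. Then $d(2N,v_0)=c$ and $d(p_\pm)=c+1$. We show that having a cap, and failing to be separated, are both equivalent to:

> $(*)$ Some walk along edges of $\Omega$ joins $p_-$ to $p_+$ and has $d>c$ at all its sites.

**Caps.** The only possible cap joins steps $v_0-1$ and $v_0$. Let $\gamma$ be the level line starting at step $v_0-1$. The edges it crosses carry the values $c$ and $c+1$. If $\gamma$ is a cap, the higher endpoints of these edges form a walk as in $(*)$. Otherwise $\gamma$ separates $p_-$ from $p_+$, so every walk between them visits a site with $d=c$.

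**Separation.** Any two comparable boxes of $F\setminus F'$ are connected in $F\setminus F'$, since that set contains every box between them. Also,
$$\begin{aligned}
\beta(p_-,h(p_-))&=(a-1,\ b,\ N+a+c-1)\in W_1,\\
\beta(p_+,h(p_+))&=(a,\ b-1,\ N+a+c)\in W_2 .
\end{aligned}\tag{4}$$

Suppose $(*)$ holds. At each site $p$ of the walk we have $h(p)+c<h'(p)\le\min(u,v)$, so $\beta(p,h(p))\in F\setminus F'$. Along an edge from $p$ to $p+e$, these boxes differ by $-(e,0)$ or by $\mathbf 1-(e,0)$, so they are comparable. By (4), the pair is not separated.

Conversely, suppose the pair is not separated. For $i=1,2$, the set $F\cap W_i$ lies in a single component of $F\setminus F'$, because it contains the coordinatewise maximum of any two of its boxes. So for some large $z_0$ there is a path in $F\setminus F'$ from $(a-1,b,z_0)$ to $(a,b-1,z_0)$. Fix one, independently of $N$, and extend both ends vertically to the boxes (4).

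For large $N$, every box $\beta(p,t)$ of this path lies over $\Omega$ and has $x,y<N-c$. Then $\beta(p,t)\in T\cap F$ and $\beta(p,t+c)\in T\setminus(F'+c\mathbf 1)$. Hence $h(p)\le t$ and $h'(p)>t+c$, so $d(p)>c$. By (2), the path projects to a walk as in $(*)$. There are only finitely many pairs of weight at most $k$, so one lower bound on $N$ serves for all of them. ∎

*Proof of Theorem 3.* Let $w=|h_0|+|h_0'|$. By Lemma 7, as $N\to\infty$,
$$q^{-w}P_{I_0}\longrightarrow U_{a,b}.$$
By Lemmas 5, 7 and 2,
$$q^{-w}\sum_I\varepsilon(I)P_I\longrightarrow Z_{a,b,c}.$$
Since $U_{a,b}$ has constant term 1, we may divide, and Lemma 6 evaluates the quotient. This proves Theorem 3, and with it Theorem 1. ∎
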